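\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\FS}{{\mathfrak S}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\rr}{{\mathbf r}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On self-extensions of mod $l$ representations of $\GL_n(\FF_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the self-extensions of every irreducible representation $\pi$ of
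$\GL_n(\FF_q)$ over $\overline{\FF}_l$, for all $n$ and all primes $l$ not
dividing $q$. The dimension of $\Ext^1(\pi,\pi)$ is a count of normal nodes in
the partitions that label $\pi$. More generally, we express the Ext quiver of
the group in terms of those of $q$-Schur algebras. Along the way we show that
the universal deformation ring of any cuspidal representation is $l$-torsion
free, and so can be read off from the character table.
\end{abstract}

\maketitle

\section{Introduction}

A basic invariant of an irreducible modular representation $\pi$ of a finite
group is its space of self-extensions $\Ext^1(\pi,\pi)$. Its dimension is both
the number of loops at $\pi$ in the quiver of the group algebra and the number
of generators of the universal deformation ring of $\pi$. This number has been
hard to compute even for the most familiar groups. Kleshchev and Martin
conjectured in the 1980s that it vanishes for symmetric groups in odd
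characteristic. After a series of partial results (see~\cite{GKM}) this was
proved only very recently, by B\"ohmler and Marczinzik; see~\cite{BSW} for an
account and an extension to Hecke algebras.

The representation theory of $\GL_n(\FF_q)$ in a characteristic $l$ not
dividing $q$ runs closely parallel to that of the symmetric group, and the same
problem arises there. Self-extensions now do occur, and one wants to count
them. The theory of Dipper and James~\cite{DJ} describes a quotient $\CS_n$ of
the group algebra in terms of $q$-Schur algebras, but no nonsplit self-extension
is a module over $\CS_n$.

We solve this problem for all $n$, $q$ and $l \nmid q$, including $l=2$. Every
irreducible representation is in a unique way a parabolic induction
$$\pi = \pi(\rho_1,\mu_1) \times \dots \times \pi(\rho_s,\mu_s),$$
where the $\rho_i$ are distinct cuspidal representations and the partition
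$\mu_i$ labels an irreducible quotient $\pi(\rho_i,\mu_i)$ of
$\rho_i \times \dots \times \rho_i$. We prove (Theorem~\ref{thm:main}) that
$$\dim \Ext^1(\pi,\pi) = \sum_{i=1}^s \delta(\rho_i)\,\varepsilon(\mu_i).$$
Here $\varepsilon(\mu)$ is the number of normal nodes of $\mu$ modulo $l$, and
$\delta(\rho)$ is $0$ if $\rho$ has only one lift to characteristic zero and
$1$ otherwise. Proposition~\ref{prop:delta} evaluates $\delta(\rho)$ in terms
of congruences on $q$. It follows, for instance, that if $l$ is odd and $q$ is
a primitive root modulo $l^2$, then no irreducible unipotent representation of
any $\GL_n(\FF_q)$ has a self-extension. For two arbitrary irreducible
representations we compute the difference between $\Ext^1$ over the group and
$\Ext^1$ over $\CS_n$ (Theorem~\ref{thm:quiver}).

Extensions over the group and over $\CS_n$ were first compared by Cline,
Parshall and Scott~\cite{CPS}, whose work has been continued by
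Shalotenko~\cite{Sh} and Deturck~\cite{Det}. These comparisons assume that $l$
does not divide $q-1$. The closest result to ours is in~\cite{Sh}: under that
assumption the representations of the unipotent principal series have no
self-extensions. This is the case of our formula in which $s=1$, $\rho_1$ is
trivial and $\delta(\rho_1)=0$. One can also find the self-extensions in a
block whose Morita type is known, such as a block with cyclic defect
group~\cite{FS}, or the principal block when $l$ divides $q-1$ and
$l>n$~\cite{Pu}. On the side of deformation theory, Helm~\cite{He} showed for
$n=2$ and $l$ odd that the deformation ring of a cuspidal representation is the
ring generated by the traces of its characteristic zero lifts. We need this
description for all $n$ and $l$, and prove it in Theorem~\ref{thm:flat}. For
supercuspidal representations see also~\cite{Dat}, and for the projective
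envelopes of cuspidal representations see~\cite{Pa}.

Section~\ref{sec:prelim} states the results that we quote; the
Kleshchev--Martin conjecture is not among them. In section~\ref{sec:cusp} we
compute the deformation rings of cuspidal representations, by finding all
linear relations among their traces. Section~\ref{sec:series} shows that the
failure of an extension to be an $\CS_n$-module is measured by a self-extension
of an induced representation. In section~\ref{sec:transfer} we go the other
way, and build extensions of irreducible representations out of deformations of
cuspidal ones. The last section combines the two to prove the main theorems.

\section{Representations of $\GL_n(\FF_q)$} \label{sec:prelim}

Let $l$ be a prime not dividing $q$. Put $k = \overline{\FF}_l$ and $W = W(k)$,
and let $K$ be an algebraic closure of the fraction field of $W$. We write
$G_n$, or just $G$, for $\GL_n(\FF_q)$. All representations are finite
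dimensional.

By a Levi subgroup we mean a block diagonal subgroup
$L = G_{n_1} \times \dots \times G_{n_s}$. Let $e_L \in W[G]$ be the average of
the elements of the unipotent radical of the corresponding block upper
triangular group. Parabolic restriction is the functor $\rr_L Y = e_L Y$. We
denote parabolic induction by $\ii_L$, and abbreviate
$\ii_L(Y_1 \boxtimes \dots \boxtimes Y_s)$ to $Y_1 \times \dots \times Y_s$.
Over $k$ or $K$ these functors are exact and adjoint on both sides, so the
adjunctions extend to $\Ext^1$. They satisfy the Mackey formula, and there is
an isomorphism $Y_1 \times Y_2 \cong Y_2 \times Y_1$ natural in both variables
(\cite{HL}; \cite{BDK}, \S 2.2). We call a representation {\em cuspidal} if it
is irreducible and killed by $e_L$ for all $L \neq G$. It is {\em
supercuspidal} if, further, it is not a subquotient of any $\ii_L Y$ with
$L \neq G$. A cuspidal representation of $L$ is a tensor product of cuspidal
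representations of the factors.

We begin in characteristic zero. Let $E_n = \FF_{q^n}^{\times}$, with its
Frobenius $x \mapsto x^q$. The {\em degree} of a character $\theta$ of $E_n$ is
the size of its Frobenius orbit, and $\theta$ is {\em regular} if this is $n$.
For $m \mid n$, the degree divides $m$ exactly when $\theta$ factors through
the norm $N_m: E_n \rightarrow E_m$. Let $A_n$ be the ring of Frobenius
invariants in $W[E_n]$. It has a basis of orbit sums $[x]$, and we extend
characters linearly to it. For $x \in E_n$ let $g_x \in G$ be the companion
matrix of the characteristic polynomial of $x$ over $\FF_q$. Up to conjugacy
the $g_x$ are the elements $g$ for which $\FF_q^n$ is an indecomposable
$\FF_q[g]$-module.

\begin{thm}[\cite{Gr}, \cite{DL}] \label{thm:green}
The Deligne--Lusztig virtual characters $\chi_{\theta}$ of $G$ attached to the
characters $\theta: E_n \rightarrow K^{\times}$ have the following properties.
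\begin{enumerate}
\item $\chi_{\theta}(g e_L) = 0$ for $L \neq G$ and $g \in L$.
\item $\chi_{\theta}(g_x) = \theta([x])$.
\item If $\theta$ is regular, then $(-1)^{n-1}\chi_{\theta}$ is the character
of a cuspidal representation $\pi_{\theta}$. This gives a bijection from
Frobenius orbits of regular characters to cuspidal $K$-representations.
\item If $\theta = \theta' \circ N_m$ with $\theta'$ regular, and $n = mr$,
then $\pm\chi_{\theta}$ is the character of $\sum_{i=0}^{r-1} (-1)^i V_i$,
where $V_i$ is the constituent of $\pi_{\theta'}^{\times r}$ labelled by the
hook partition $(r-i,1^i)$.
\end{enumerate}
\end{thm}

In the situation of (4), put $Q = q^m$ and $L = G_m^r$, and let $s_j$ be the
permutation matrix that exchanges the $j$th and $(j+1)$st diagonal blocks. The
endomorphism algebra of $\pi_{\theta'}^{\times r}$ is the Hecke algebra
$H_r(Q)$, with generators $T_j$ satisfying $(T_j-Q)(T_j+1)=0$. The standard
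intertwining operator attached to $s_j$ is $\kappa T_j$, where
$\kappa \in \pm q^{\mathbb Z}$ depends only on $\theta'$ (\cite{Ja}, \S 4;
\cite{BDK}, \S 2.5). Thus $e_L V_i$ is the tensor product of
$\pi_{\theta'}^{\otimes r}$ with the hook representation of $H_r(Q)$. The
element $e_L s_j e_L$ acts by exchanging factors $j$ and $j+1$ of the former
and by $\kappa T_j$ on the latter. The trace of $T_1 \cdots T_{r-1}$ on the
hook representation is $(-1)^i Q^{r-1-i}$ (\cite{Jo}, \S 9). For $g \in G_m$,
set
\begin{equation} \label{eq:hg}
h_g = (g,1,\dots,1)\,(e_L s_1 e_L) \cdots (e_L s_{r-1} e_L) \in W[G].
\end{equation}
The composite of $g \otimes 1 \otimes \dots \otimes 1$ with a cyclic
permutation of the tensor factors has the same trace as $g$, so we obtain
\begin{equation} \label{eq:trace}
\chi_{\theta}(h_g) = \pm \kappa^{r-1} (1 + Q + \dots + Q^{r-1})\,
\chi_{\theta'}(g),
\end{equation}
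with a sign independent of $g$.

Let $e_{\psi} \in W[G]$ be the idempotent of a nondegenerate character of the
upper unitriangular group. By theorems of Gelfand and Graev, the ring
$e_{\psi} W[G] e_{\psi}$ is commutative and $e_{\psi}\pi_{\theta} \neq 0$.

We next turn to representations over $k$.

\begin{thm}[\cite{Ja}; see also \cite{MS}] \label{thm:james}
The reduction mod $l$ of each $\pi_{\theta}$ is cuspidal, and every cuspidal
$k$-representation is obtained in this way. Two reductions are isomorphic if
and only if the reductions $\bar{\theta}$ of the two characters are Frobenius
conjugate. If $\bar{\theta}$ has degree $n_0$, the reduction of $\pi_{\theta}$
is a subquotient of $\rho_0^{\times n/n_0}$ for a supercuspidal representation
$\rho_0$ of $G_{n_0}$.
\end{thm}

\begin{thm}[\cite{GHM}, \cite{DD}; see also \cite{MS}] \label{thm:series}
Let $\rho_1, \dots, \rho_s$ be distinct cuspidal $k$-representations of groups
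$G_{d_1}, \dots, G_{d_s}$. Put $I_i = \rho_i^{\times w_i}$ and
$I = I_1 \times \dots \times I_s$.
\begin{enumerate}
\item $\End(I_i)$ is the Hecke algebra $H_{w_i}(q^{d_i})$ over $k$, with $T_j$
induced from an endomorphism of the product of factors $j$ and $j+1$. Induction
identifies $\End(I)$ with $\bigotimes_i \End(I_i)$.
\item The irreducible quotients of $I$ are the same as its irreducible
subrepresentations. They are the products $\pi_1 \times \dots \times \pi_s$
with $\pi_i$ an irreducible quotient of $I_i$, and $\Hom(I,-)$ matches them
bijectively with the simple $\End(I)$-modules.
\item Every irreducible $k$-representation is a quotient of such an $I$, for a
unique multiset $\sum w_i\rho_i$, called its cuspidal support.
\end{enumerate}
\end{thm}

We write $\pi(\rho,\mu)$ for the quotient of $\rho^{\times w}$ that corresponds
to the simple Hecke module $D^{\mu}$, where $\mu$ is a suitable partition of
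$w$.

Let $\CS_n$ be the quotient of $k[G_n]$ by the common annihilator of all
products of cuspidal representations. Its modules are the subquotients of
direct sums of such products, and include all irreducible representations. By
Theorem~\ref{thm:james}, products of supercuspidal representations give the
same quotient.

\begin{thm}[\cite{BDK}, \S\S 2.4 and 3.4; cf.~\cite{CPS}] \label{thm:schur}
The algebra $\CS_n$ is a direct product indexed by the multisets
$\sum w_i\rho_i$ of supercuspidal representations with $\sum w_i d_i = n$. The
corresponding factor is Morita equivalent to the tensor product of the
$q^{d_i}$-Schur algebras $S_{q^{d_i}}(w_i,w_i)$. In particular $\CS_n$ is
quasi-hereditary, and $\Ext^1_{\CS_n}(\pi,\pi) = 0$ for all irreducible $\pi$.
\end{thm}

Finally, let $\mu$ be a partition of $w$. The node in row $a$ and column $b$
has residue $b-a$ mod $l$. For each residue, list the addable nodes ($+$) and
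the removable nodes ($-$) of that residue from bottom to top, and repeatedly
cancel adjacent pairs $-+$. The removable nodes that survive are called {\em
normal}, and $\varepsilon(\mu)$ is their total number.

\begin{thm}[\cite{Kl}, \S 11.2] \label{thm:kleshchev}
If $D^{\mu}$ is the simple $k[\FS_w]$-module attached to an $l$-regular
partition $\mu$ of $w \geq 1$, then
$\dim \End_{\FS_{w-1}}(D^{\mu}) = \varepsilon(\mu)$.
\end{thm}

\section{Deformations of cuspidal representations} \label{sec:cusp}

For a cuspidal $k$-representation $\rho$ of $G$, let $R_{\rho}$ be its
universal deformation ring over $W$~\cite{Ma}, with maximal ideal
$\mathfrak m$. The space $\Ext^1_G(\rho,\rho)$ is dual to
$\mathfrak m/(\mathfrak m^2,l)$, and we denote its dimension by $\delta(\rho)$.
Let $J$ be the two-sided ideal of $W[G]$ generated by the $e_L$ with
$L \neq G$, and put $C = W[G]/J$.

\begin{lemma} \label{lem:matrix}
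We have $C \cong \prod_{\rho} M_{\dim \rho}(R_{\rho})$, where $\rho$ runs over
the cuspidal $k$-representations. Moreover $\Ext^1$ vanishes between
nonisomorphic cuspidal $k$-representations of any Levi subgroup.
\end{lemma}
\begin{proof}
The simple $C$-modules are the $\rho$, and by Theorem~\ref{thm:james} none of
them is killed by $e_{\psi}$. So $C$ is Morita equivalent to
$e_{\psi} C e_{\psi}$. This is a finite commutative $W$-algebra, hence a
product of local rings $R'_{\rho}$, one for each $\rho$. Therefore
$C \cong \prod M_{\dim\rho}(R'_{\rho})$.

A deformation of $\rho$ over an Artinian local $W$-algebra $A$ is killed by $J$,
by Nakayama's lemma. It is thus given by a homomorphism
$M_{\dim\rho}(R'_{\rho}) \rightarrow M_{\dim\rho}(A)$, and up to conjugation
this comes from a unique homomorphism $R'_{\rho} \rightarrow A$. Hence
$R'_{\rho} = R_{\rho}$. An extension of two cuspidal representations is also a
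$C$-module, which proves the last claim for $G$. For a Levi subgroup it follows
from the K\"unneth formula.
\end{proof}

The trace now identifies the $W$-module $C/[C,C]$ with $\prod R_{\rho}$. We
compute this module in two steps. The first is a triangularity argument of the
kind familiar from Hall algebras.

\begin{lemma} \label{lem:tau}
There is a $W$-linear surjection $\tau: W[G] \rightarrow A_n$ such that
$\theta(\tau(h)) = \chi_{\theta}(h)$ for all $\theta$ and $h$. Its kernel is
the span $X$ of the commutators $gg'-g'g$ and the elements $g e_L$ with
$L \neq G$ and $g \in L$.
\end{lemma}
\begin{proof}
We claim that the $g_x$ span $W[G]/X$. An element of $G$ that is conjugate to
no $g_x$ is conjugate to some $g = (g_1,g_2)$ in a Levi subgroup $L$ with two
blocks. Then $g e_L$ is the average of the matrices
$\left(\begin{smallmatrix} g_1 & y \\ 0 & g_2 \end{smallmatrix}\right)$, each
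of which defines an extension
$0 \rightarrow U_1 \rightarrow U \rightarrow U_2 \rightarrow 0$ of
$\FF_q[t]$-modules. The $y$ for which the extension splits form a vector space
over $\FF_q$, and give matrices conjugate to $g$. For any other $y$ the
identity of $U_2$ does not lift to $U$, so
$$\dim \End(U) \leq \dim \Hom(U_1,U) + \dim \Hom(U_2,U)
< \dim \End(U_1 \oplus U_2).$$
As $q$ is a unit in $W$, it follows that $g$ is congruent modulo $X$ to a
combination of matrices with smaller centralizer algebras. The claim follows by
induction.

By Theorem~\ref{thm:green}, the map $h \mapsto (\chi_{\theta}(h))_{\theta}$
kills $X$ and takes $g_x$ to $(\theta([x]))_{\theta}$. The characters $\theta$
embed $A_n$ in a product of copies of $K$, and the $[x]$ are a basis of $A_n$.
So this map induces an isomorphism $W[G]/X \cong A_n$.
\end{proof}

Consequently $C/[C,C] \cong A_n/\tau(J)$. Let $B_n$ be the image of $A_n$ in
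$\prod_{\theta} K$, the product being taken over the regular characters only.

\begin{prop} \label{prop:kernel}
The kernel of $A_n \rightarrow B_n$ is $\tau(J)$.
\end{prop}
\begin{proof}
Since $J$ kills each $\pi_{\theta}$, the kernel contains $\tau(J)$. Let $v$ be
a nonzero element of the kernel, and let $m<n$ be the largest degree of a
character that does not kill $v$. We will find $v' \in \tau(J)$ such that
$v-v'$ is killed by all characters of degree at least $m$. The proposition then
follows by induction on $m$.

Put $r = n/m$ and $Q = q^m$. Let $\nu: W[E_m] \rightarrow W[E_n]$ send each
element of $E_m$ to the sum of its preimages under $N_m$. This map is injective
and commutes with Frobenius, and its image consists of the elements invariant
under multiplication by $\ker N_m$. Hence $\nu(A_m)$ is the set of elements of
$A_n$ that are killed by every character whose degree does not divide $m$.
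Moreover
\begin{equation} \label{eq:nu}
(\theta' \circ N_m)(\nu(a)) = (1 + Q + \dots + Q^{r-1})\,\theta'(a).
\end{equation}

Divide the characters of $E_n$ into classes according to the Frobenius orbits
of their reductions mod $l$. The indicator function of a class is given by an
idempotent of $A_n$, coming from the prime-to-$l$ part of $E_n$. The orders of
the characters in a class differ by powers of $l$, and the degree of a
character is the order of $q$ modulo its order. So the degrees occurring in a
class are totally ordered by divisibility. Let $f$ be the sum of the
idempotents of the classes in which the degree $m$ occurs. In such a class a
degree that does not divide $m$ is greater than $m$. Hence $fv = \nu(a)$ for
some $a \in A_m$, and $fv$ agrees with $v$ at all characters of degree $m$.

Now consider the elements $h_g \in J$ of \eqref{eq:hg}. Suppose the degree of
$\theta$ does not divide $m$. By Theorem~\ref{thm:green}(4) and the Mackey
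formula, $e_L$ kills all constituents of $\chi_{\theta}$, where $L = G_m^r$. So
$\chi_{\theta}(h_g) = 0$. It follows that $\tau(h_g) = \nu(a_g)$ for some
$a_g \in A_m$. Comparing \eqref{eq:trace} with \eqref{eq:nu}, we get
$$\theta'(a_g) = u(\theta')\chi_{\theta'}(g)$$
for all regular $\theta'$, where $u(\theta') \in \pm q^{\mathbb Z}$ is
independent of $g$. By Lemma~\ref{lem:tau} the tuples
$(\chi_{\theta'}(g))_{\theta'}$ span $B_m$, so the images of the $a_g$ in $B_m$
span $uB_m$. In particular $u$ lies in $B_m$. It is a unit there, being a root
of a monic polynomial over $W$ whose constant term is a unit. Therefore some
$W$-linear combination $a'$ of the $a_g$ has the same image in $B_m$ as $a$,
and we may take $v' = \nu(a')$.
\end{proof}

\begin{thm} \label{thm:flat}
The representations $\pi_{\theta}$ induce an isomorphism of $W$-algebras
$\prod_{\rho} R_{\rho} \cong B_n$. Thus $R_{\rho}$ is a free $W$-module, whose
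rank is the number of lifts of $\rho$ to $K$.
\end{thm}
\begin{proof}
The $\pi_{\theta}$ define a ring homomorphism
$\prod_{\rho} R_{\rho} \rightarrow \prod_{\theta} K$, which takes the trace of
$h \in W[G]$ to $((-1)^{n-1}\chi_{\theta}(h))_{\theta}$. Up to sign this is the
composite $\prod R_{\rho} \cong C/[C,C] \cong A_n/\tau(J) \cong B_n$.
\end{proof}

\begin{prop} \label{prop:delta}
Let $\rho$ be a cuspidal $k$-representation of $G_n$, and let $n_0$ be as in
Theorem~\ref{thm:james}. Then $\delta(\rho) = 0$ if $\rho$ has a unique lift to
$K$, and $\delta(\rho) = 1$ otherwise. The lift is unique if and only if
either:
\begin{itemize}
\item $l$ does not divide $q^n-1$, or
\item $n_0<n$, $l$ is odd, and $q^{n_0}$ is a primitive root modulo $l^2$.
\end{itemize}
\end{prop}
\begin{proof}
By Theorem~\ref{thm:flat}, $\delta(\rho) = 0$ exactly when the lift is unique.
It remains to count the lifts, and to show that the maximal ideal of
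$R_{\rho}/l$ is principal.

Put $Q = q^{n_0}$ and $r = n/n_0$. Let $P$ be the Sylow $l$-subgroup of $E_n$,
and $\Phi$ the group of automorphisms of $E_n$ generated by $x \mapsto x^Q$.
Thus $\Phi$ is the stabilizer of $\bar{\theta}$ in the Galois group, and has
order $r$. The lifts of $\bar{\theta}$ are the products of its Teichm\"uller
lift with characters of $P$. Such a lift is regular exactly when the character
of $P$ has trivial stabilizer in $\Phi$; call these characters {\em free}. The
lifts of $\rho$ correspond to $\Phi$-orbits of free characters. The factor of
$A_n$ attached to the orbit of $\bar{\theta}$ is $W[P]^{\Phi}$, so $R_{\rho}$
is the image of $W[P]^{\Phi}$ under the free characters.

If $r=1$ then $R_{\rho} = W[P]$ and we are done. Let $r>1$. Since free
characters exist, $Q$ has order exactly $r$ modulo $\#P$.

First suppose that $l$ is odd or that $Q \equiv 1$ mod $4$. Let $e$ be the
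order of $Q$ mod $l$, and $l^a$ the $l$-part of $Q^e-1$. Then $r = el^j$ and
$\#P = l^{a+j}$ for some $j \geq 0$. The free characters are the nontrivial
ones if $j=0$, and the faithful ones if $j>0$. Accordingly the number of lifts
is $(l^a-1)/e$ or $l^{a-1}(l-1)/e$. This equals $1$ exactly when $a=1$ and
$e=l-1$; that is, when $l$ is odd and $Q$ is a primitive root modulo $l^2$.

Let $P_0 \subset P$ have order $l^a$. The group $\Phi$ induces on $P$ all the
maps $x \mapsto x^c$ with $c \equiv 1$ mod $l^a$. So the orbit of an element
outside $P_0$ is a union of cosets of the subgroup of order $l$, and its sum is
killed by faithful characters. Thus $R_{\rho}$ is a quotient of
$W[P_0]^{\Phi}$. As $\Phi$ acts on $P_0$ through a group of order $e$, which is
prime to $l$, the reduction of this ring is $k[P_0]^{\Phi}$. We can write
$k[P_0] = k[t]/t^{l^a}$ with $t$ an eigenvector for $\Phi$, and then the
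invariants are generated by $t^e$.

Now suppose that $l=2$ and $Q \equiv 3$ mod $4$, and let $2^b$ be the $2$-part
of $Q+1$. Then $r = 2^j$ and $\#P = 2^{b+j}$ with $j \geq 1$. The free
characters are those of order greater than $2$ if $j=1$, and the faithful ones
if $j>1$. The number of lifts is $2^b-1$ or $2^{b-1}$, and so at least $2$. As
before, $R_{\rho}$ is a quotient of $W[P_0]^{\Phi}$, where now $P_0$ has order
$2^{b+1}$. Let $\gamma$ generate $P_0$, so that $z = \gamma^{Q+1}$ is the
element of order $2$. Then $W[P_0]^{\Phi}$ is spanned by $1$, $z$ and the
elements $p_i = \gamma^i + \gamma^{Qi}$. From $p_0 = 2$ and
$p_{i+1} = p_1p_i - zp_{i-1}$ we see that all $p_i$ lie in the ideal $(2,p_1)$.
The sum of the elements of $\langle \gamma^2 \rangle$ is killed by all free
characters, and is congruent to $1+z$ modulo this ideal. Hence
$R_{\rho}/(2,p_1)$ is spanned by $1$. Since $p_1 \in \mathfrak m$, we conclude
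that $\mathfrak m = (2,p_1)$.
\end{proof}

\section{Extensions and Harish-Chandra series} \label{sec:series}

From now on all representations are over $k$. Fix a cuspidal representation
$\sigma$ of a Levi subgroup $L$, and put
$$I = \ii_L\sigma, \qquad H = \End_G(I), \qquad
F = \Hom_G(I,-) = \Hom_L(\sigma,\rr_L-).$$
Let $\CA$ be the category of subquotients of direct sums of copies of $I$. By
the Mackey formula $\rr_L I$ is a direct sum of conjugates of $\sigma$, so
$\rr_L Y$ is semisimple for $Y$ in $\CA$. Therefore $F$ and $\Hom_G(-,I)$ are
exact on $\CA$, and
\begin{equation} \label{eq:both}
FY = 0 \iff \Hom_G(Y,I) = 0 \qquad (Y \in \CA).
\end{equation}
The following lemma is a variant of a theorem of Cabanes~\cite{Ca}.

\begin{lemma} \label{lem:full}
Let $Y$ be a quotient, and $Y'$ a subrepresentation, of a sum of copies of $I$.
Then $\Hom_G(Y,Y') \cong \Hom_H(FY,FY')$.
\end{lemma}
\begin{proof}
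A free presentation shows that $F(N \otimes_H I) = N$ for every finite
dimensional right $H$-module $N$. So the kernel of the surjection
$FY \otimes_H I \rightarrow Y$ is killed by $F$, and by \eqref{eq:both} it has
no nonzero map to $Y'$. Hence
$\Hom_G(Y,Y') = \Hom_G(FY \otimes_H I,Y') = \Hom_H(FY,FY')$.
\end{proof}

We write Yoneda products as composition.

\begin{lemma} \label{lem:extI}
The map $H \otimes_k \Ext^1_L(\sigma,\sigma) \rightarrow \Ext^1_G(I,I)$ that
sends $h \otimes c$ to $h \circ \ii_L(c)$ is bijective.
\end{lemma}
\begin{proof}
Adjunction turns it into the composition map
$$\Hom_L(\sigma,\rr_L I) \otimes \Ext^1_L(\sigma,\sigma) \rightarrow
\Ext^1_L(\sigma,\rr_L I).$$
Now $\rr_L I$ is a direct sum of cuspidal representations, and by
Lemma~\ref{lem:matrix} those not isomorphic to $\sigma$ contribute to neither
side.
\end{proof}

Let $\pi$ be an irreducible quotient of $I$, and $\pi'$ any irreducible
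representation. We regard $\Ext^1_{\CS_n}(\pi,\pi')$ as the subspace of
$\Ext^1_G(\pi,\pi')$ given by the extensions
$$0 \rightarrow \pi' \rightarrow Y \rightarrow \pi \rightarrow 0$$
in which $Y$ is an $\CS_n$-module.

\begin{prop} \label{prop:different}
If $\pi$ and $\pi'$ have different cuspidal supports, then
$\Ext^1_G(\pi,\pi') = \Ext^1_{\CS_n}(\pi,\pi')$.
\end{prop}
\begin{proof}
Embed $\pi'$ in $I' = \ii_{L'}\sigma'$, with $\sigma'$ cuspidal. Suppose $L$
has at least as many diagonal blocks as $L'$. By the Mackey formula $\rr_L I'$
is a sum, possibly empty, of conjugates of $\sigma'$, none of them isomorphic
to $\sigma$. The same is then true of $\rr_L\pi'$, and Lemma~\ref{lem:matrix}
gives $\Ext^1_G(I,\pi') = \Ext^1_L(\sigma,\rr_L\pi') = 0$. So for any extension
$Y$ the surjection $I \rightarrow \pi$ lifts to $Y$, and $Y$ is a quotient of
the $\CS_n$-module $I \oplus \pi'$. If $L$ has fewer diagonal blocks than $L'$,
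then in the same way $\Ext^1_G(\pi,I') = 0$, and $Y$ embeds in $\pi \oplus I'$.
\end{proof}

Suppose now that the cuspidal supports agree. Choose a surjection
$\alpha: I \rightarrow \pi$ and an injection $\beta: \pi' \rightarrow I$, and
define
$$\Theta: \Ext^1_G(\pi,\pi') \rightarrow \Ext^1_G(I,I), \qquad
\Theta(\xi) = \beta \circ \xi \circ \alpha.$$

\begin{prop} \label{prop:theta}
The kernel of $\Theta$ is $\Ext^1_{\CS_n}(\pi,\pi')$.
\end{prop}
\begin{proof}
Let $Y$ be the middle term of $\xi$. The map $FI \rightarrow F(I/\pi')$ is
surjective, so $\beta$ induces an injection
$\Ext^1_G(I,\pi') \rightarrow \Ext^1_G(I,I)$. Thus $\Theta(\xi) = 0$ if and
only if $\alpha$ lifts to $Y$. If it does, then $Y$ is a quotient of
$I \oplus \pi'$, and hence an $\CS_n$-module.

Conversely, let $Y$ be an $\CS_n$-module. Write $L = \prod G_{n_i}$ and
$\CS_L = \bigotimes \CS_{n_i}$. The Mackey formula shows that $\rr_L$ takes
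products of cuspidal representations to $\CS_L$-modules, so $\rr_L Y$ is an
$\CS_L$-module. Its composition factors are cuspidal. There are no nonsplit
extensions between distinct ones by Lemma~\ref{lem:matrix}, and no nonsplit
self-extensions over $\CS_L$ by Theorem~\ref{thm:schur}. So $\rr_L Y$ is
semisimple, $FY \rightarrow F\pi$ is surjective, and $\alpha$ lifts.
\end{proof}

For $j=0,1$, let $\CE^j(\alpha,\beta)$ be the space of $x \in \Ext^j_G(I,I)$
such that, for all $h \in H$,
$$\alpha h = 0 \implies xh = 0 \qquad \text{and} \qquad
h\beta = 0 \implies hx = 0.$$
The image of $\Theta$ is visibly contained in $\CE^1(\alpha,\beta)$. To prove
equality we need a supply of extensions.

\section{Transfer of deformations} \label{sec:transfer}

In this section $I = \rho^{\times w}$, where $\rho$ is a cuspidal
representation of $G_d$. Put $I^- = \rho^{\times (w-1)}$ and
$M = G_{n-d} \times G_d$. The Mackey formula gives
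$\rr_M I \cong (I^- \boxtimes \rho)^{\oplus w}$. So for $Y$ in $\CA$ we have a
natural isomorphism
$$\rr_M Y \cong \partial Y \boxtimes \rho, \qquad \text{where }
\partial Y = \Hom_{G_d}(\rho,\rr_M Y).$$
The functor $\partial$ is exact on $\CA$, and
$\partial I \cong (I^-)^{\oplus w}$. By adjunction,
\begin{equation} \label{eq:partial}
\Hom(I^-,\partial Y) \cong FY, \qquad
\Hom(\partial Y,I^-) \cong \Hom_G(Y,I).
\end{equation}
The first of these respects the action of the subalgebra $H_{w-1}(q^d)$ of
$H = H_w(q^d)$. If $\pi = \pi(\rho,\mu)$ and $\pi' = \pi(\rho,\mu')$, then
Lemma~\ref{lem:full}, applied to $I^-$, gives
\begin{equation} \label{eq:branch}
\Hom(\partial\pi,\partial\pi') \cong \Hom_{H_{w-1}(q^d)}(D^{\mu},D^{\mu'}).
\end{equation}

The two adjunctions provide a unit $\eta_Y: Y \rightarrow \ii_M\rr_M Y$ and a
counit $\zeta_Y: \ii_M\rr_M Y \rightarrow Y$. For $Y$ and $Y'$ in $\CA$ we
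define the {\em transfer}
\begin{align*}
t: \Hom(\partial Y,\partial Y') \otimes \Ext^1_{G_d}(\rho,\rho)
&\rightarrow \Ext^1_G(Y,Y'), \\
\phi \otimes c &\mapsto \zeta_{Y'} \circ \ii_M(\phi \boxtimes c) \circ \eta_Y.
\end{align*}
It is natural in $Y$ and $Y'$.

\begin{lemma} \label{lem:transfer}
The transfer is bijective when $Y = Y' = I$.
\end{lemma}
\begin{proof}
The source has dimension $w^2(w-1)!\,\delta(\rho)$. By Lemma~\ref{lem:extI} and
the K\"unneth formula, the target has dimension $w!\,w\,\delta(\rho)$. These
are equal, so it is enough to prove surjectivity.

We have $I = \ii_M(I^- \boxtimes \rho)$. The remaining unit and counit of the
two adjunctions are maps $I^- \boxtimes \rho \rightarrow \rr_M I$ and
$\rr_M I \rightarrow I^- \boxtimes \rho$. By Schur's lemma they have the form
$a \boxtimes 1$ and $b \boxtimes 1$. The triangle identities say that
$\zeta_I \circ \ii_M(a \boxtimes 1)$ and $\ii_M(b \boxtimes 1) \circ \eta_I$
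are the identity. Hence $t(ab \otimes c) = 1 \times \dots \times 1 \times c$.

By naturality, the image of $t$ is an $H$-subbimodule. The natural isomorphism
$\rho^{\times j} \times \rho^{\times (w-j)} \cong
\rho^{\times (w-j)} \times \rho^{\times j}$ is a unit of $H$ that conjugates
the class with $c$ in the $j$th place into the class with $c$ in the last
place. So all of these classes lie in the image, and by Lemma~\ref{lem:extI}
they generate $\Ext^1_G(I,I)$.
\end{proof}

\begin{prop} \label{prop:single}
Let $\pi$ and $\pi'$ be irreducible quotients of $\rho^{\times w}$. Then
$\Theta \circ t$ is an isomorphism
$$\Hom(\partial\pi,\partial\pi') \otimes \Ext^1_{G_d}(\rho,\rho) \cong
\CE^1(\alpha,\beta).$$
Also $\CE^0(\alpha,\beta) = \beta \circ \Hom_G(\pi,\pi') \circ \alpha$.
\end{prop}
\begin{proof}
If $\delta(\rho) = 0$ then both sides of the first assertion vanish. Otherwise
let $c$ span $\Ext^1_{G_d}(\rho,\rho)$. Naturality gives
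$$\Theta(t(\phi_0 \otimes c)) =
t((\partial\beta \circ \phi_0 \circ \partial\alpha) \otimes c),$$
so $\Theta \circ t$ is injective, by Lemma~\ref{lem:transfer} and the exactness
of $\partial$. By the same lemma, any element of $\CE^1(\alpha,\beta)$ is
$t(\phi \otimes c)$ for an endomorphism $\phi$ of $\partial I$ such that
$\phi \circ \partial h = 0$ whenever $\alpha h = 0$, and
$\partial h \circ \phi = 0$ whenever $h\beta = 0$. We must show that $\phi$
kills $\partial(\ker\alpha)$ and takes values in $\partial\pi'$.

Let $Z \subset \ker\alpha$ be the sum of the images of the $h$ with
$\alpha h = 0$. Then $\phi$ kills $\partial Z$. Since $FZ = F(\ker\alpha)$, the
quotient $(\ker\alpha)/Z$ is killed by $F$. By \eqref{eq:both} and
\eqref{eq:partial} there is no nonzero map from $\partial((\ker\alpha)/Z)$ to
$\partial I \cong (I^-)^{\oplus w}$. So $\phi$ kills $\partial(\ker\alpha)$.

Let $Z' \supset \pi'$ be the intersection of the kernels of the $h$ with
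$h\beta = 0$. Then $\phi$ takes values in $\partial Z'$. Since
$\Hom_G(I/Z',I) = \Hom_G(I/\pi',I)$, we have $\Hom_G(Z'/\pi',I) = 0$. By
\eqref{eq:both} and \eqref{eq:partial} there is no nonzero map from
$\partial I$ to $\partial(Z'/\pi')$. So $\phi$ takes values in $\partial\pi'$.

The last two paragraphs, with $\partial$ omitted, prove the statement about
$\CE^0$.
\end{proof}

\section{The self-extension formula} \label{sec:main}

Together with Proposition~\ref{prop:different}, the next theorem describes the
Ext quiver of $k[G]$ in terms of that of $\CS_n$. Its last term has the shape
known from quivers of wreath products~\cite{CT}.

\begin{thm} \label{thm:quiver}
Let $\pi = \pi(\rho_1,\mu_1) \times \dots \times \pi(\rho_s,\mu_s)$ and
$\pi' = \pi(\rho_1,\mu'_1) \times \dots \times \pi(\rho_s,\mu'_s)$ be
irreducible representations with the same cuspidal support $\sum w_i\rho_i$,
the $\rho_i$ being distinct. Then
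$$\dim \Ext^1_G(\pi,\pi') = \dim \Ext^1_{\CS_n}(\pi,\pi')
+ \sum_i \dim \Hom_{\FS_{w_i-1}}(D^{\mu_i},D^{\mu'_i}),$$
where the sum is over those $i$ such that $\delta(\rho_i) = 1$ and
$\mu_j = \mu'_j$ for all $j \neq i$.
\end{thm}
\begin{proof}
Note first that if $\delta(\rho_i) = 1$ then $q^{d_i} = 1$ in $k$, by
Proposition~\ref{prop:delta}, so that $H_{w_i}(q^{d_i}) = k[\FS_{w_i}]$.

Write $I = I_1 \times \dots \times I_s$ as in Theorem~\ref{thm:series}. Take
$\alpha$ and $\beta$ to be products of surjections
$\alpha_i: I_i \rightarrow \pi(\rho_i,\mu_i)$ and of injections
$\beta_i: \pi(\rho_i,\mu'_i) \rightarrow I_i$. By
Proposition~\ref{prop:theta} we have to compute the image of $\Theta$. We have
$H = \bigotimes \End(I_i)$. Lemma~\ref{lem:extI}, applied to $I$ and to each
$I_i$, shows that induction is an isomorphism of $H$-bimodules
$$\bigoplus_i \Big( \Ext^1(I_i,I_i) \otimes \bigotimes_{j \neq i} \End(I_j)
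\Big) \cong \Ext^1_G(I,I).$$
If $h \in \End(I_j) \subset H$ satisfies $\alpha_j h = 0$ then $\alpha h = 0$,
and likewise for $\beta$. Imposing the conditions that define
$\CE^1(\alpha,\beta)$ for these $h$ only, one tensor factor at a time, we find
that $\CE^1(\alpha,\beta)$ is contained in
\begin{equation} \label{eq:image}
\bigoplus_i \Big( \CE^1(\alpha_i,\beta_i) \otimes
\bigotimes_{j \neq i} \CE^0(\alpha_j,\beta_j) \Big).
\end{equation}
On the other hand, by Proposition~\ref{prop:single} the $i$th summand of
\eqref{eq:image} is spanned by the classes
$\Theta(f_1 \times \dots \times \xi_i \times \dots \times f_s)$, where $\xi_i$
is a transfer and $f_j \in \Hom(\pi(\rho_j,\mu_j),\pi(\rho_j,\mu'_j))$. So
\eqref{eq:image} is the image of $\Theta$. Its dimension is the sum in the
statement, by Proposition~\ref{prop:single} and \eqref{eq:branch}.
\end{proof}

\begin{thm} \label{thm:main}
Let $l$ be any prime not dividing $q$, and let $\pi$ be any irreducible
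representation of $\GL_n(\FF_q)$ over $\overline{\FF}_l$. Write
$\pi = \pi(\rho_1,\mu_1) \times \dots \times \pi(\rho_s,\mu_s)$, with the
$\rho_i$ cuspidal and distinct. Then
$$\dim \Ext^1_G(\pi,\pi) = \sum_{i=1}^s \delta(\rho_i)\,\varepsilon(\mu_i),$$
where $\delta(\rho_i) \in \{0,1\}$ is given by Proposition~\ref{prop:delta}. In
particular, $\pi$ has no nonsplit self-extension if and only if every $\rho_i$
has a unique lift to characteristic zero.
\end{thm}
\begin{proof}
Take $\pi' = \pi$ in Theorem~\ref{thm:quiver}. The first term vanishes by
Theorem~\ref{thm:schur}. The other terms are nonzero, and are evaluated by
Theorem~\ref{thm:kleshchev}.
\end{proof}

We end by making this explicit for the unipotent representations, that is, the
composition factors of the permutation representation on complete flags. These
are James's modules $D_{\lambda}$, indexed by the partitions $\lambda$ of $n$,
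with $D_{(n)}$ trivial. Let $e \geq 1$ be the order of $q$ mod $l$. Write the
multiplicity of each part of $\lambda$ as
$$m_{-1} + e(m_0 + m_1 l + m_2 l^2 + \cdots), \qquad
0 \leq m_{-1} < e, \quad 0 \leq m_j < l \ \ (j \geq 0),$$
and let $\lambda^{(j)}$ be the partition in which that part occurs $m_j$ times.

\begin{cor}
If $l$ is odd and $q$ is a primitive root modulo $l^2$, then
$\Ext^1_G(D_{\lambda},D_{\lambda}) = 0$ for all $\lambda$. In every other case,
$$\dim \Ext^1_G(D_{\lambda},D_{\lambda}) =
\sum_{j \geq 0} \varepsilon(\lambda^{(j)}).$$
If $l$ does not divide $\gcd(n,q-1)$, then $D_{\lambda}$ is an irreducible
representation of $\PSL_n(\FF_q)$. Its self-extensions over that group form a
space of the same dimension if $e>1$, and of dimension one less if $e=1$.
\end{cor}
\begin{proof}
For $j \geq 0$ let $\rho_j$ be the cuspidal representation of $G_{el^j}$ for
which $\bar{\theta}$ is trivial. The tensor product theorem of Dipper and Du
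(\cite{DD}; \cite{BDK}, \S 4.3) states that
$$D_{\lambda} \cong \pi(1,\lambda^{(-1)}) \times \pi(\rho_0,\lambda^{(0)})
\times \pi(\rho_1,\lambda^{(1)}) \times \cdots.$$
(Conventions for the labels differ by a sign twist of $D^{\mu}$, which by
Theorem~\ref{thm:kleshchev} does not change $\varepsilon$.) The first factor is
absent if $e=1$, and has $\delta = 0$ if $e>1$. By
Proposition~\ref{prop:delta}, the $\delta(\rho_j)$ all vanish if $l$ is odd and
$q$ is a primitive root modulo $l^2$, and all equal $1$ otherwise. Now apply
Theorem~\ref{thm:main}.

Suppose $l \nmid \gcd(n,q-1)$, and let $Z$ be the Sylow $l$-subgroup of the
center of $G$. Then $\SL_n(\FF_q) \times Z$ is normal in $G$, with cyclic
quotient of order prime to $l$. The twists of $D_{\lambda}$ by nontrivial
characters of the quotient belong to other factors of $\CS_n$, so by
Proposition~\ref{prop:different} they have no extensions with $D_{\lambda}$. By
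Shapiro's lemma, $\End(D_{\lambda})$ and $\Ext^1(D_{\lambda},D_{\lambda})$ are
therefore unchanged by restriction to $\SL_n(\FF_q) \times Z$. In the K\"unneth
formula $Z$ contributes $\Hom(Z,k)$, which has dimension $1$ if $e=1$ and $0$
otherwise. Finally, the center of $\SL_n(\FF_q)$ has order prime to $l$ and
acts trivially on $D_{\lambda}$.
\end{proof}

\begin{rem}
The answer depends on $q$ modulo $l^2$, and not just on $e$. Take $l=3$. Both
$2$ and $8$ have order $e=2$, so the unipotent blocks of $\GL_n(\FF_2)$ and
$\GL_n(\FF_8)$ give rise to the same $q$-Schur algebra. For $q=2$ no
$D_{\lambda}$ has a nonsplit self-extension, while for $q=8$ it has one exactly
when $\lambda$ has a repeated part.
\end{rem}

\begin{thebibliography}{GHM}

\bibitem[BDK]{BDK} J.~Brundan, R.~Dipper and A.~Kleshchev, {\em Quantum linear
groups and representations of $\GL_n(\FF_q)$}, Mem. Amer. Math. Soc. 149
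(2001), no.~706.

\bibitem[BSW]{BSW} J.~Brundan, A.~Savage and B.~Webster, {\em Kleshchev--Martin
conjecture for cyclotomic KLR algebras of affine type A}, arXiv:2612.41395.

\bibitem[Ca]{Ca} M.~Cabanes, {\em A criterion of complete reducibility and some
applications}, Ast\'erisque 181--182 (1990), 93--112.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall and L.~Scott, {\em Generic and
$q$-rational representation theory}, Publ. RIMS 35 (1999), 31--90.

\bibitem[CT]{CT} J.~Chuang and K.~M. Tan, {\em Representations of wreath
products of algebras}, Math. Proc. Cambridge Philos. Soc. 135 (2003), 395--411.

\bibitem[Da]{Dat} J.-F. Dat, {\em Th\'eorie de Lubin--Tate non ab\'elienne
$\ell$-enti\`ere}, Duke Math. J. 161 (2012), 951--1010.

\bibitem[De]{Det} T.~Deturck, {\em Cohomology of $\GL_d(\FF_q)$ in non-defining
characteristic via the quantum Schur algebra}, arXiv:2606.20211.

\bibitem[DD]{DD} R.~Dipper and J.~Du, {\em Harish-Chandra vertices and
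Steinberg's tensor product theorems for finite general linear groups}, Proc.
London Math. Soc. 75 (1997), 559--599.

\bibitem[DJ]{DJ} R.~Dipper and G.~James, {\em The $q$-Schur algebra}, Proc.
London Math. Soc. 59 (1989), 23--50.

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, {\em Representations of reductive
groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem[FS]{FS} P.~Fong and B.~Srinivasan, {\em Brauer trees in $\GL(n,q)$},
Math. Z. 187 (1984), 81--88.

\bibitem[GHM]{GHM} M.~Geck, G.~Hiss and G.~Malle, {\em Towards a classification
of the irreducible representations in non-describing characteristic of a finite
group of Lie type}, Math. Z. 221 (1996), 353--386.

\bibitem[GKM]{GKM} H.~Geranios, A.~Kleshchev and L.~Morotti, {\em On
self-extensions of irreducible modules over symmetric groups}, Trans. Amer.
Math. Soc. 375 (2022), 2627--2676.

\bibitem[Gr]{Gr} J.~A. Green, {\em The characters of the finite general linear
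groups}, Trans. Amer. Math. Soc. 80 (1955), 402--447.

\bibitem[He]{He} D.~Helm, {\em On $l$-adic families of cuspidal representations
of $\GL_2({\mathbb Q}_p)$}, arXiv:0909.2569.

\bibitem[HL]{HL} R.~Howlett and G.~Lehrer, {\em On Harish-Chandra induction and
restriction for modules of Levi subgroups}, J. Algebra 165 (1994), 172--183.

\bibitem[Ja]{Ja} G.~James, {\em The irreducible representations of the finite
general linear groups}, Proc. London Math. Soc. 52 (1986), 236--268.

\bibitem[Jo]{Jo} V.~Jones, {\em Hecke algebra representations of braid groups
and link polynomials}, Ann. of Math. 126 (1987), 335--388.

\bibitem[Kl]{Kl} A.~Kleshchev, {\em Linear and projective representations of
symmetric groups}, Cambridge University Press, 2005.

\bibitem[Ma]{Ma} B.~Mazur, {\em Deforming Galois representations}, in Galois
groups over $\mathbb Q$, Springer, 1989, 385--437.

\bibitem[MS]{MS} A.~M\'{\i}nguez and V.~S\'echerre, {\em Repr\'esentations
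modulaires de $\GL_n(q)$ en caract\'eristique non naturelle}, in Trends in
number theory, Contemp. Math. 649, Amer. Math. Soc., 2015.

\bibitem[Pa]{Pa} D.~Paige, {\em The projective envelope of a cuspidal
representation of a finite linear group}, arXiv:1211.6199.

\bibitem[Pu]{Pu} L.~Puig, {\em Alg\`ebres de source de certains blocs des
groupes de Chevalley}, Ast\'erisque 181--182 (1990), 221--236.

\bibitem[Sh]{Sh} V.~Shalotenko, {\em Ext groups between irreducible
$\GL_n(q)$-modules in cross characteristic}, arXiv:2010.01629.

\end{thebibliography}

\end{document}
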